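# Lipschitz regularity of nonlocal harmonic maps into CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded minimizers of the fractional Dirichlet energy with values in a complete CAT(0) space are locally Lipschitz. This holds for every order, with an estimate that does not degenerate as the order tends to two. It is the nonlocal counterpart, on Euclidean domains, of the theorem of Korevaar and Schoen. We also show that the associated heat flow turns bounded maps into Lipschitz maps at the rate of the linear flow. The method uses neither an extension nor a Harnack inequality, and it covers Lévy measures which are singular or have no definite order.

## 1. Introduction

The basic regularity property of harmonic maps into spaces of nonpositive curvature is their Lipschitz continuity. We establish it here for the nonlocal energies

$$
\mathcal E_\Omega(u):=\frac14\iint_{\{x\in\Omega\ \text{or}\ x+z\in\Omega\}}d^2\big(u(x),u(x+z)\big)\,\mu(dz)\,dx. \tag{1.1}
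$$

Throughout, $(Y,d)$ is a complete CAT(0) space, not necessarily locally compact. Maps $u:\mathbb R^n\to Y$ are Borel with separable range, $\Omega\subset\mathbb R^n$ is open, and $\mu$ is a symmetric Lévy measure. When $Y=\mathbb R$, the Euler–Lagrange operator is

$$
Lv(x):=\mathrm{P.V.}\int\big(v(x)-v(x+z)\big)\,\mu(dz).
$$

For the local energy, Lipschitz regularity is due to Gromov and Schoen [GS] for Riemannian complexes, and to Korevaar and Schoen [KS] for all CAT(0) targets. Jost and Lin asked whether it persists on singular domains. This was answered by Zhang and Zhu [ZZ1] for Alexandrov spaces, and by Gigli [G] and Mondino and Semola [MS] for RCD spaces. The corresponding heat flow was recently shown to be Lipschitz in [LSSW, ZZ2, LW, HZZ]. All these works, and the questions of Jost and Lin, concern local energies.

It is useful to see where the local proof stops working. Set

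$$
F_h(x):=d^2\big(u(x),u(x+h)\big). \tag{1.2}
$$

If $u$ minimizes the local energy, then $F_h$ is subharmonic. Hence, for small $h$,

$$
\sup_{B_{1/2}}F_h\le C\int_{B_{3/4}}F_h\le C|h|^2\int_{B_1}|\nabla u|^2. \tag{1.3}
$$

An energy of order $2s$ gives only $|h|^{2s}$ in the last step. For real functions one repeats the argument with $u(\cdot+h)-u$ in place of $u$. In a metric space this difference has no meaning.

The regularity theory of fractional harmonic maps (see [DR, MPS, KNS]) deals with smooth targets and does not apply to (1.1). Energies of the form (1.1) appear in Jost's theory of equilibrium maps [J]. The closest earlier work that we know is Sturm's semigroup approach [S], which allows generators of Lévy type. There, Lipschitz bounds, including an interior one, are derived from Wasserstein-type hypotheses on the linear process; see also Kendall's coupling method [K]. For a Lévy process, the Wasserstein distance between the laws started at $x$ and $y$ equals $|x-y|$ at all times. By itself, this propagates a Lipschitz constant without creating one. To our knowledge, the results below are new even for the fractional Laplacian.

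### 1.1. Harmonic maps for the fractional Laplacian

We call $u$ *$\mu$-harmonic in $\Omega$* if, for every open $D\Subset\Omega$, it has finite energy $\mathcal E_D$ and minimizes it among maps equal to $u$ outside $D$. We write $\operatorname{osc}u$ for the diameter of $u(\mathbb R^n)$. Regularity statements refer to a suitable representative.

**Theorem 1.1.** *Let $0<s_0\le s<1$, and let $\mu=c_{n,s}|z|^{-n-2s}dz$, so that $L=(-\Delta)^s$. Let $u:\mathbb R^n\to Y$ be bounded and $\mu$-harmonic in $B_1$.*

*Then,*

$$
d\big(u(x),u(y)\big)\le C\,(\operatorname{osc}u)\,|x-y|\qquad\text{for all }x,y\in B_{1/2},
$$

*where $C$ depends only on $n$ and $s_0$.*

### 1.2. Harmonic maps for general integro-differential operators

From now on $s\in(0,1)$, $0<\lambda\le\Lambda$, and $\mu$ is a symmetric measure on $\mathbb R^n\setminus\{0\}$ with

$$
\int\min\{1,|z|^2\}\,\mu(dz)\le\Lambda. \tag{1.4}
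$$

Our ellipticity assumption is that, for every $r\in(0,1]$, there is a symmetric measure $\mu_r\le\mu$, concentrated on $B_r$, such that

$$
\lambda r^{2-2s}\le\int(e\cdot z)^2\,\mu_r(dz)\le\Lambda r^{2-2s}\qquad\text{whenever }|e|=1. \tag{1.5}
$$

Condition (1.5) is preserved when $\mu$ increases. It holds for all nondegenerate symmetric stable operators of order at least $2s$, and for $\sum_i(-\partial_i^2)^{s_i}$ with $s=\min s_i$. It also holds for purely atomic measures such as $\sum_{k\ge1}4^{ks}\sum_{i,\pm}\delta_{\pm2^{-k}O_ke_i}$, with arbitrary rotations $O_k$.

For such operators, interior regularity depends on the smoothness of the tails of $\mu$ or of $u$. We say that $\mu$ is *of class $\beta\in(0,1]$* if

$$
|\mu(\cdot+h)-\mu|(\mathbb R^n\setminus B_r)\le\Lambda|h|^\beta r^{-3}\qquad\text{for }2|h|\le r\le1. \tag{1.6}
$$

Every $\mu$ is declared to be of class $0$. For $\alpha\in[0,1]$ we set

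$$
\|u\|_\alpha:=\sup_{x\ne y}\frac{d(u(x),u(y))}{\min\{1,|x-y|\}^\alpha},\qquad\text{so that }\|u\|_0=\operatorname{osc}u.
$$

**Theorem 1.2.** *Let $\alpha,\beta\in[0,1]$, and let $\mu$ satisfy (1.4) and (1.5) and be of class $\beta$. Let $u$ be $\mu$-harmonic in $B_1$, with $\|u\|_\alpha<\infty$.*

*Then, for every $\theta\in(0,1]$ with $\theta<2s+\alpha+\beta$,*

$$
d\big(u(x),u(y)\big)\le C\,\|u\|_\alpha\,|x-y|^\theta\qquad\text{for all }x,y\in B_{1/2},
$$

*where $C$ depends only on $n,s,\lambda,\Lambda,\alpha,\beta$, and $\theta$.*

Thus bounded $\mu$-harmonic maps are always Hölder continuous. They are Lipschitz, with no regularity of $\mu$, as soon as $s>1/2$. For singular measures the gain of $2s$ derivatives cannot be increased even when $Y=\mathbb R$, by an example of Ros-Oton and Serra [RS].

### 1.3. The heat flow

Fix a bounded map $u_*$ with $\mathcal E_\Omega(u_*)<\infty$. Let $\mathcal H$ be the space of maps $v$ with $v=u_*$ outside $\Omega$ and $\int d^2(v,u_*)<\infty$. With the $L^2$ distance, $\mathcal H$ is a complete CAT(0) space. On it, $\mathcal E_\Omega$ is convex, lower semicontinuous, and densely defined (see Subsection 2.1).

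For $b>0$, let $J_bv$ be the unique minimizer in $\mathcal H$ of $\mathcal E_\Omega+\frac1{2b}\int d^2(\cdot,v)$. By [M] and [AGS, Theorem 4.0.4], the limit

$$
u(t):=\lim_{b\searrow0}J_b^{\lceil t/b\rceil}u_0
$$

exists for every $u_0\in\mathcal H$. It defines a continuous semigroup of contractions of $\mathcal H$, whose orbits are locally Lipschitz curves for $t>0$. We call $u$ the *heat flow* of $u_0$. When $Y=\mathbb R$, it solves $\partial_tu+Lu=0$ in $\Omega$.

**Theorem 1.3.** *Let $\mu$ satisfy (1.4) and (1.5), and let $u$ be the heat flow of $u_0\in\mathcal H$.*

*(a) If $\Omega=\mathbb R^n$ and $u_0$ is bounded, then*

$$
\operatorname{Lip}u(t)\le C\,t^{-\frac1{2s}}\operatorname{osc}u_0\qquad\text{for }0<t\le1, \tag{1.7}
$$

*where $C$ depends only on $n$ and the constants in (1.5).*

*(b) If $\Omega=\mathbb R^n$, or if $\mu$ is of class $\beta$ with $2s+\beta>1$, then $u$ is locally Lipschitz in $(0,\infty)\times\Omega$ for every $u_0\in\mathcal H$.*

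The power of $t$ in (1.7) is optimal already for the fractional heat equation.

### 1.4. The method and two open problems

For four points of $Y$, put

$$
Q(p,p';q,q'):=d^2(p,p')+d^2(q,q')+d^2(p,q)+d^2(p',q')-d^2(p,q')-d^2(p',q). \tag{1.8}
$$

This quantity is nonnegative, and it equals $|(p'-p)-(q'-q)|^2$ in a Hilbert space. We use

$$
Q_h(x,z):=Q\big(u(x),u(x+h);u(x+z),u(x+h+z)\big)
$$

in place of a squared second difference of $u$. Harmonic maps and heat flows satisfy the key inequality

$$
(\partial_t+L)F_h+\int Q_h(\cdot,z)\,\mu(dz)\le0. \tag{1.9}
$$

The last term is used twice. First, it absorbs the errors produced by a cutoff function, as in the nonlocal Bernstein technique of Cabré, Dipierro, and Valdinoci [CDV] and of Ros-Oton, Torres-Latorre, and Weidner [RTW]. Second, it forces averages of $F_h$ to be almost quadratic in $h$. This is the new point.

To describe its consequence, fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. Let $g:=\chi/\int\chi$. Write $g_\rho:=\rho^{-n}g(\cdot/\rho)$, and similarly for other kernels. Our auxiliary function is

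$$
e_\rho(x):=\rho^{-2}\int F_h(x)\,g_\rho(h)\,dh. \tag{1.10}
$$

We show that $\sup e_\rho$ exceeds $\sup e_{2\rho}$ by a relative error which is summable over dyadic scales. This replaces the last inequality in (1.3).

**Open problem 1.4.** Our proof uses translations. Does Theorem 1.1 hold for the fractional Laplacian of an RCD space?

**Open problem 1.5.** Does (1.7) remain true if the upper bound in (1.5) is dropped?

### Organization of the paper

Section 2 proves the key inequality and its version with a cutoff function. Section 3 contains an interpolation inequality for $Y$-valued maps. In Section 4 we combine them into one general estimate, from which the three theorems are deduced in Section 5. Appendix A collects two facts on the linear semigroup.

## 2. The key inequalities

### 2.1. First variation for pairs of maps

Let $[p,p']_t$, $t\in[0,1]$, be the geodesic from $p$ to $p'$. We use the following standard facts; see [B] or [KS, Section 2.1]. The distance is convex along pairs of geodesics, and projections onto closed balls are $1$-Lipschitz. Moreover,

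$$
d^2([p,p']_t,q)\le(1-t)d^2(p,q)+t\,d^2(p',q)-t(1-t)d^2(p,p'), \tag{2.1}
$$

and Reshetnyak's inequality holds:

$$
\big|d^2(p,q')+d^2(p',q)-d^2(p,q)-d^2(p',q')\big|\le2\,d(p,p')\,d(q,q'). \tag{2.2}
$$

Since $Q$ is unchanged when $p'$ and $q$ are swapped, (2.2) gives

$$
\big(d(p,p')-d(q,q')\big)^2\le Q(p,p';q,q')\le\big(d(p,q)+d(p',q')\big)^2. \tag{2.3}
$$

The convexity of $\mathcal E_\Omega$ follows from that of $d$, and its lower semicontinuity from Fatou's lemma. Also, $d([q,p]_t,[q',p]_{t'})\le d(q,q')+|t-t'|\,d(q',p)$. Hence the operation $v\mapsto[v,p]_\phi$, with $\phi\in C_c^\infty(\Omega;[0,1])$, preserves bounded maps of finite energy. Finitely many such operations, applied to $u_*$, approximate any element of $\mathcal H$. Thus bounded maps of finite energy are dense in $\mathcal H$.

**Definition 2.1.** Let $I$ be a compact interval. A bounded map $u:I\times\mathbb R^n\to Y$, continuous in $t$ with values in $L^2_{\rm loc}$, is *admissible in $I\times\Omega$* if, for every $h\in\mathbb R^n$, inequality (1.9) holds in the sense of distributions in the interior of $I\times(\Omega\cap(\Omega-h))$.

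**Proposition 2.2.** *(a) A bounded $\mu$-harmonic map in $\Omega$, regarded as constant in time, is admissible in $I\times\Omega$.*

*(b) The heat flow of a bounded $u_0\in\mathcal H$ is admissible in $[0,T]\times\Omega$ for every $T$, and $\operatorname{osc}u(t)\le2\operatorname{osc}u_0$.*

*(c) Two such flows satisfy $(\partial_t+L)d^2(u,v)\le0$ in $(0,\infty)\times\mathbb R^n$.*

The proof rests on the following lemma. As in [KS], we move two minimizers towards each other.

**Lemma 2.3.** *Let $D$ be open and bounded, $b\in(0,\infty]$, and let $u,v,u^-,v^-$ be bounded maps. Assume that $\mathcal E_D(u)<\infty$ and that $u$ minimizes $\mathcal E_D+\frac1{2b}\int_Dd^2(\cdot,u^-)$ among maps equal to $u$ outside $D$. Assume the same for $v$ and $v^-$. Let $0\le\phi\in C_c^\infty(\mathbb R^n)$ satisfy $\phi\,d(u,v)=0$ outside $D$.*

*Then, with $F:=d^2(u,v)$ and $F^-:=d^2(u^-,v^-)$,*

$$
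\int\phi\,\frac{F-F^-}b+\int F\,L\phi+\iint\phi(x)\,Q\big(u(x),v(x);u(x+z),v(x+z)\big)\,\mu(dz)\,dx\le0.
$$

*Proof.* Set $T(p,p',q):=d^2(p',q)-d^2(p,q)-d^2(p,p')$. The triangle inequality gives $|T(p,p',q)|\le2d(p,p')d(p,q)$. Writing $Q=Q(p,p';q,q')$, we have the identities

$$
T(p,p',q)+T(q,q',p)=d^2(p',q')-d^2(p,q)-Q, \tag{2.4}
$$

$$
T(p,p',q)+T(p',p,q')=d^2(q,q')-d^2(p,p')-Q. \tag{2.5}
$$

Take $p=u(x)$, $p'=v(x)$, $q=u(x+z)$, $q'=v(x+z)$, and put $\phi_0=\phi(x)$, $\phi_1=\phi(x+z)$. For small $\epsilon>0$, the map $u_\epsilon:=[u,v]_{\epsilon\phi}$ equals $u$ outside $D$. Applying (2.1) in each argument,

$$
\begin{aligned}
d^2\big(u_\epsilon(x),u_\epsilon(x+z)\big)\le{}&d^2(p,q)+\epsilon\big[\phi_0T(p,p',q)+\phi_1T(q,q',p)\big]\\
&+\epsilon^2\big[\phi_0\phi_1Q+(\phi_0-\phi_1)\big(\phi_0d^2(p,p')-\phi_1d^2(q,q')\big)\big].
\end{aligned}
$$

By (2.3), (2.4), and the boundedness of the maps, both square brackets are bounded in absolute value by a multiple of $d^2(p,q)+d^2(p',q')+(\phi_0-\phi_1)^2$. So they are integrable over the set defining $\mathcal E_D$.

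On $\{|z|>\delta\}$, the two terms of the first bracket have the same integral, by the change of variables $(x,z)\mapsto(x+z,-z)$. The first of them vanishes for $x\notin D$. In addition, by (2.1),

$$
d^2(u_\epsilon,u^-)\le d^2(u,u^-)+\epsilon\phi\,T(u,v,u^-)+\epsilon^2\phi^2F.
$$

Using the minimality of $u$ and letting $\epsilon\searrow0$, we obtain

$$
\lim_{\delta\searrow0}\int\phi(x)\int_{|z|>\delta}T(p,p',q)\,\mu(dz)\,dx+\frac1b\int\phi\,T(u,v,u^-)\ge0.
$$

Add the same inequality with $u$ and $v$ exchanged. By (2.5), the first integrands add up to $F(x+z)-F(x)-Q$, and the second ones to at most $F^--F$. Finally,

$$
\int\phi(x)\int_{|z|>\delta}\big(F(x+z)-F(x)\big)\,\mu(dz)\,dx\longrightarrow-\int F\,L\phi,
$$

and the term with $Q\ge0$ converges monotonically. ∎

*Proof of Proposition 2.2.* For (a), apply Lemma 2.3 with $b=\infty$, $v=u(\cdot+h)$, and $\operatorname{supp}\phi\subset D\Subset\Omega\cap(\Omega-h)$.

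For (b), note that $u_0$ takes values in a closed ball of radius $\operatorname{osc}u_0$. Projecting onto this ball does not increase the functional defining $J_bu_0$. By uniqueness and induction, $u^b(t):=J_b^{\lceil t/b\rceil}u_0$ takes values in the ball, and so does $u(t)$.

Let $\phi(t,x)\ge0$ be a test function. Apply Lemma 2.3 to $u^b(t)=J_bu^b(t-b)$ and its translate by $h$, and integrate in $t$. With the obvious notation, for small $b$ we get

$$
\iint F_h^b\Big(\frac{\phi(t)-\phi(t+b)}b+L\phi\Big)+\iiint\phi\,Q_h^b\,\mu(dz)\,dx\,dt\le0.
$$

Along a sequence $b\searrow0$ we have $u^b\to u$ almost everywhere. Dominated convergence and Fatou's lemma give (1.9).

The proof of (c) is the same, with $D=\Omega\cap B$ for a large ball $B$. Here $\phi$ need not be supported in $\Omega$, since the two flows agree outside $\Omega$. ∎

### 2.2. The key inequality with a cutoff function

For $R\in(0,1)$, write $\mu=\mu'+\mu''$ with $\mu':=\chi(z/R)\mu$, and accordingly $L=L'+L''$.

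**Proposition 2.4.** *Let $\mu$ satisfy (1.4) and be of class $\beta$, with $\gamma:=\alpha+\beta<1$. Let $u$ be admissible in $I\times B_1$, with $\|u(t)\|_\alpha\le A$ for $t\in I$. Let $|h|\le R$, and let $\eta\in C_c^\infty(B_{1-R};[0,1])$ satisfy $R|\nabla\eta|+R^2|D^2\eta|\le C_n$. Assume that $F_h\le m^2$ a.e. in $I\times(\operatorname{supp}\eta+B_R)$.*

*Then, in the sense of distributions in the interior of $I\times\mathbb R^n$,*

$$
(\partial_t+L')(\eta^2F_h)+\frac12\eta^2\int Q_h(\cdot,z)\,\mu'(dz)\le CR^{-3}\big(m^2+A|h|^\gamma m\big), \tag{2.6}
$$

*where $C$ depends only on $n$, $\Lambda$, and $\gamma$.*

*Proof.* We begin with the large jumps. For every $k\in\mathbb R^n$,

$$
|\mu''(\cdot-k)-\mu''|(\mathbb R^n)\le CR^{-3}|k|^\beta. \tag{2.7}
$$

If $\beta=0$ or $|k|\ge R/8$, this follows from $\mu''(\mathbb R^n)\le4\Lambda R^{-2}$. Otherwise it follows from (1.6) with $r=R/4$, together with (1.4) and the Lipschitz bound for $\chi(\cdot/R)$.

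Fix $(t,x)$ with $F_h(t,x)\le m^2$, and omit $t$ from the notation. Define

$$
V(y):=d^2\big(u(x+h),u(y)\big)-d^2\big(u(x),u(y)\big),\qquad W(y):=\int V(y+z)\,\mu''(dz).
$$

By (1.8),

$$
F_h(x+z)-F_h(x)-Q_h(x,z)=V(x+z)-V(x+h+z)-2F_h(x). \tag{2.8}
$$

Let $\delta_kV:=V(\cdot+k)-V$. By (2.2), $|\delta_kV|\le2mA|k|^\alpha$. Placing one difference on $V$ and one on $\mu''$, we deduce from (2.7) that $|\delta_k^2W|\le CR^{-3}mA|k|^\gamma$. Now $\delta_hW=\frac12\delta_{2h}W-\frac12\delta_h^2W$, and $W$ is bounded. Since $\gamma<1$, iteration gives

$$
|\delta_hW|\le\sum_{j\ge0}2^{-j-1}\big|\delta^2_{2^jh}W\big|\le CR^{-3}mA|h|^\gamma.
$$

Integrating (2.8), we conclude that, a.e. in $I\times\operatorname{supp}\eta$,

$$
L''F_h+\int Q_h\,d\mu''\ge-CR^{-3}mA|h|^\gamma. \tag{2.9}
$$

We turn to the small jumps. Let $f:=\sqrt{F_h}$, and let a superscript $z$ denote evaluation at $x+z$. If $L'_\delta$ is the part of $L'$ with $|z|>\delta$, then

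$$
L'_\delta(\eta^2F_h)-\eta^2L'_\delta F_h=\int_{|z|>\delta}\big(\eta^2-(\eta^z)^2\big)(f^z)^2\,\mu'(dz).
$$

The integrand is nonpositive where $\eta(x)=0$. Elsewhere $f,f^z\le m$, and it is at most

$$
2\eta(\eta-\eta^z)(f^z)^2\le2\eta f^2(\eta-\eta^z)+\tfrac12\eta^2(f^z-f)^2+8m^2(\eta-\eta^z)^2.
$$

By (2.3), $(f^z-f)^2\le Q_h$. By symmetry and (1.4), the first and last terms integrate to at most $CR^{-2}m^2$. Hence

$$
L'_\delta(\eta^2F_h)\le\eta^2L'_\delta F_h+\frac12\eta^2\int Q_h\,d\mu'+CR^{-2}m^2. \tag{2.10}
$$

Multiply (2.10) by a test function $\varphi\ge0$, move $L'_\delta$ onto $\varphi$ and $\eta^2\varphi$, and let $\delta\searrow0$. Combining the result with (2.9), and with (1.9) tested against $\eta^2\varphi$, we get (2.6). ∎

## 3. An interpolation inequality for maps into CAT(0) spaces

No equation is involved in this section. We show that $Q$ controls each frequency of the function $h\mapsto\int wF_h$. For real functions and smooth kernels, a pointwise interpolation inequality plays a related role in [RTW].

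We set $\omega(x):=(1+|x|)^{-n-4}$ and $\mathcal Q_h(x):=\int Q_h(x,z)\,\mu(dz)$. The phrase "for a.e. $a$ and $y$" means that both points lie outside one null set.

**Proposition 3.1.** *Let $0<\ell\le r$ and $\rho>0$, and assume (1.5) at the scale $\ell$. Let $w\ge0$ satisfy $\|w\|_{L^1}+r\|\nabla w\|_{L^1}\le1$. Let $u$ be a bounded map such that*

$$
d\big(u(a),u(y)\big)\le M(\rho+|a-y|)\qquad\text{for a.e. }a\in\{w>0\}\text{ and }y\in\mathbb R^n. \tag{3.1}
$$

*Let $\kappa$ be real and even, with $\hat\kappa$ supported in $\{1/4\le|\xi|\le1\}$ and $\|\hat\kappa\|_{C^{n+4}}\le1$.*

*Then, $\Phi(h):=\int w\,F_h$ satisfies*

$$
\Big|\int\Phi\,\kappa_\ell\Big|\le C\,\frac\ell r\,M^2(\rho+\ell)^2+C\ell^{2s}\int_{B_r}\int_{B_r}\omega_\ell(x)\,\omega_\ell(y)\int w(a)\,\mathcal Q_{y-x}(a+x)\,da\,dx\,dy,
$$

*where $C$ depends only on $n$ and the constants in (1.5).*

*Proof.* We rescale to $\ell=1$. This replaces $r,\rho,M$ by $r/\ell,\rho/\ell,M\ell$, so now $r\ge1$. The measure $\ell^{2s}\mu_\ell$ becomes a symmetric measure $\nu$ on $B_1$ with $\lambda\le\int(e\cdot z)^2d\nu\le\Lambda$ for $|e|=1$. Since $Q\ge0$, it suffices to prove the inequality with $\nu$ in place of $\mu$.

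*Step 1: factorization of $\kappa$.* Let $\psi(\xi):=\int(1-\cos\xi\cdot z)\,\nu(dz)$. For $|\xi|\le1$ we have $\psi(\xi)\ge\lambda|\xi|^2/3$, and every derivative of $\psi$ is bounded by $C\Lambda$.

Fix a real radial $\hat V_1\in C_c^\infty(\mathbb R^n)$ equal to $-|\xi|^{-2}$ on $\{1/4\le|\xi|\le1\}$, and set $\hat V_2:=-\hat\kappa/(2|\xi|^2\psi)$. The functions $V_i$ are real and even, and $|D^jV_i|\le C\omega$ for $j\le3$. Define $k_i:=\Delta\big(\chi(\cdot/r)V_i\big)$ and

$$
K(x,y):=\int\big(k_1(x-z)-k_1(x)\big)\big(k_2(y-z)-k_2(y)\big)\,\nu(dz).
$$

Each $k_i$ is supported in $B_r$, has integral zero, and satisfies $|k_i|+|\nabla k_i|\le C\omega$. In particular, $|K(x,y)|\le C\omega(x)\omega(y)$.

Let $\tilde\kappa(h):=\int K(x,x+h)\,dx$. If each $k_i$ were replaced by $\Delta V_i$, the Fourier transform of $\tilde\kappa$ would be $2\psi|\xi|^4\hat V_1\hat V_2=\hat\kappa$. The function $\nabla(k_i-\Delta V_i)$ is bounded by $C\omega$ and vanishes in $B_{r/2}$. Therefore $\int(1+|h|)^2|\kappa-\tilde\kappa|\le C/r$. Since $0\le\Phi(h)\le M^2(\rho+|h|)^2$,

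$$
\Big|\int\Phi\,\kappa-\iint K(x,y)\,\Phi(y-x)\,dx\,dy\Big|\le\frac CrM^2(\rho+1)^2. \tag{3.2}
$$

*Step 2: shifting the weight.* Let

$$
\Psi(x,y):=\int w(a)\,d^2\big(u(a+x),u(a+y)\big)\,da=\int w(a-x)\,F_{y-x}(a)\,da.
$$

If $w(a)>0$ or $w(a-x)>0$, then (3.1) gives $F_{y-x}(a)\le4M^2(\rho+|x|+|y|)^2$. Moreover, $\|w(\cdot-x)-w\|_{L^1}\le|x|/r$. Since $\omega$ has a finite third moment,

$$
\iint|K(x,y)|\,\big|\Psi(x,y)-\Phi(y-x)\big|\,dx\,dy\le\frac CrM^2(\rho+1)^2. \tag{3.3}
$$

*Step 3: the quadrilateral term.* Fix $a$ and $z$, and put $G(x,y):=d^2(u(a+x),u(a+y))$. By (1.8),

$$
\begin{aligned}
Q_{y-x}(a+x,z)={}&G(x,x+z)+G(y,y+z)\\
&+G(x,y)+G(x+z,y+z)-G(x+z,y)-G(x,y+z).
\end{aligned}
$$

Integrate against $k_1(x)k_2(y)$. The first two terms disappear, because each depends on one variable only and $\int k_i=0$. Changing variables in the other four,

$$
\iint k_1(x)k_2(y)\,Q_{y-x}(a+x,z)\,dx\,dy=\iint G(x,y)\big(k_1(x-z)-k_1(x)\big)\big(k_2(y-z)-k_2(y)\big)\,dx\,dy.
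$$

Now integrate against $w(a)\,da\,\nu(dz)$. Since $Q\ge0$,

$$
\Big|\iint K\,\Psi\Big|\le C\int_{B_r}\int_{B_r}\omega(x)\omega(y)\iint w(a)\,Q_{y-x}(a+x,z)\,\nu(dz)\,da\,dx\,dy.
$$

Together with (3.2) and (3.3), this proves the proposition. ∎

## 4. A general estimate for admissible maps

The main results are all consequences of the following statement.

**Theorem 4.1.** *Let $\mu$ satisfy (1.4) and (1.5).*

*(a) Let $\mu$, $\alpha$, $\beta$, and $\theta$ be as in Theorem 1.2. If $u$ is admissible in $[-1,0]\times B_1$ and $\|u(t)\|_\alpha\le A$ for all $t$, then $[u(0)]_{C^{0,\theta}(B_{1/2})}\le CA$, with $C$ as in Theorem 1.2.*

*(b) If $u$ is admissible in $[-1,0]\times\mathbb R^n$ and $\operatorname{osc}u(t)\le A$ for all $t$, then $\operatorname{Lip}u(0)\le CA$, where $C$ depends only on $n$ and the constants in (1.5).*

### 4.1. Comparison of two consecutive scales

The dyadic summation in the next proof is in the spirit of Marchaud's inequality, which bounds first differences by second differences.

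**Proposition 4.2.** *Let $0<\rho\le r\le1$, $\tau:=r^{2s}$, and $\varepsilon\in[0,1]$. Let $\mu$ be a symmetric Lévy measure satisfying (1.5) at all scales up to $r$. Let $\eta,\bar\eta$ be smooth functions with values in $[0,1]$, such that $|\nabla\eta|\le C_n/r$ and $\bar\eta=1$ in $\operatorname{supp}\eta+B_r$.*

*Let $u:[-2\tau,0]\times\mathbb R^n\to Y$ be bounded and continuous in $t$ with values in $L^2_{\rm loc}$. Assume that, for every $t$,*

$$
d\big(u(t,a),u(t,y)\big)\le M(\rho+|a-y|)\qquad\text{for a.e. }a\in\operatorname{supp}\bar\eta\text{ and }y\in\mathbb R^n. \tag{4.1}
$$

*Assume also that, for $\zeta\in\{\eta,\bar\eta\}$ and $|h|\le2r$,*

$$
(\partial_t+L)(\zeta^2F_h)+\tfrac12\zeta^2\mathcal Q_h\le\varepsilon\tau^{-1}M^2(\rho+|h|)^2\qquad\text{in }(-2\tau,0)\times\mathbb R^n. \tag{4.2}
$$

*Then,*

$$
\|\eta^2e_\rho(0)\|_{L^\infty}\le\sup_{t\in[-2\tau,0]}\|\eta^2e_{2\rho}(t)\|_{L^\infty}+CM^2\big((\rho/r)^s+\varepsilon\big),
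$$

*where $C$ depends only on $n$ and the constants in (1.5).*

*Proof.* Let $p_\sigma$ be the kernel of $P_\sigma=e^{-\sigma L}$. Given $x_0\in\mathbb R^n$, define

$$
w_\sigma(a):=p_\sigma(x_0-a)\,\eta^2(a),\qquad\Phi(h):=\frac1\tau\int_\tau^{2\tau}\int w_\sigma(a)\,F_h(-\sigma,a)\,da\,d\sigma.
$$

The function $\Phi$ is bounded, and it is continuous because translations are continuous in $L^1_{\rm loc}$. It satisfies $\Phi(0)=0$ and $0\le\Phi(h)\le M^2(\rho+|h|)^2$.

Apply Lemma A.2 on $[-\sigma,0]$ to (4.2) with $\zeta=\eta$. Average over $\sigma\in[\tau,2\tau]$ and integrate against $\rho^{-2}g_\rho(h)$. For a.e. $x_0$, this gives

$$
\eta^2(x_0)\,e_\rho(0,x_0)\le\rho^{-2}\int\Phi\,g_\rho+8\varepsilon M^2.
$$

On the other hand, $(2\rho)^{-2}\int\Phi\,g_{2\rho}$ is an average of values of $\eta^2e_{2\rho}$. It therefore suffices to prove that

$$
\Big|\int\Phi\,\big(g_\rho-\tfrac14g_{2\rho}\big)\Big|\le CM^2\rho^2(\rho/r)^s. \tag{4.3}
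$$

We first claim that, for every $\kappa$ as in Proposition 3.1 and every $\ell>0$,

$$
\Big|\int\Phi\,\kappa_\ell\Big|\le CM^2(\rho+\ell)^2(\ell/r)^s. \tag{4.4}
$$

For $\ell>r$ this follows from the pointwise bound on $\Phi$, since $|\kappa|\le C\omega$.

Let $\ell\le r$. Apply Lemma A.2 on $[-2\tau,0]$ to (4.2) with $\zeta=\bar\eta$, and use (4.1) at time $-2\tau$. For $|h|\le2r$ and a.e. $x\in B_r$, we obtain

$$
\begin{aligned}
\frac1\tau\int_\tau^{2\tau}\int w_\sigma(a)\,\mathcal Q_h(-\sigma,a+x)\,da\,d\sigma
&\le\frac1\tau\int_0^{2\tau}P_\sigma\big(\bar\eta^2\mathcal Q_h(-\sigma)\big)(x_0+x)\,d\sigma\\
&\le\frac6\tau M^2(\rho+|h|)^2.
\end{aligned}
$$

By Lemma A.1, $\|w_\sigma\|_{L^1}+r\|\nabla w_\sigma\|_{L^1}\le C$ for $\sigma\ge\tau$. So we may apply Proposition 3.1 to $u(-\sigma)$ and $w_\sigma/C$, and average in $\sigma$. This gives

$$
\Big|\int\Phi\,\kappa_\ell\Big|\le CM^2(\rho+\ell)^2\Big(\frac\ell r+\frac{\ell^{2s}}\tau\Big),
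$$

which proves (4.4).

Now let $N(\xi):=\hat g(\xi)-\frac14\hat g(2\xi)-\frac34$. This function is even and its Taylor terms of orders $0$ and $2$ cancel, so it vanishes to fourth order at the origin. In addition, $N+\frac34$ is a Schwartz function. Hence the kernels $\kappa^j$, $j\in\mathbb Z$, defined by

$$
\widehat{\kappa^j}(\xi):=N(2^{-j}\xi)\big(\chi(\xi)-\chi(2\xi)\big),
$$

satisfy $\|\widehat{\kappa^j}\|_{C^{n+4}}\le C\min\{1,2^{-4j}\}$.

Let $\hat\vartheta=\chi$ and $\ell_j:=2^j\rho$. Taking Fourier transforms, we see that

$$
\sum_{j\ge-J}\kappa^j_{\ell_j}=\big(g_\rho-\tfrac14g_{2\rho}\big)*\vartheta_{\ell_{-J}}-\tfrac34\vartheta_{\ell_{-J}},
$$

where the series converges in $L^1$. Integrate against $\Phi$ and let $J\to\infty$. The last term contributes $-\frac34\Phi(0)=0$. By (4.4), the left-hand side of (4.3) is thus at most

$$
CM^2\rho^2(\rho/r)^s\sum_{j\in\mathbb Z}\min\{1,2^{-4j}\}\,(1+2^j)^2\,2^{js}.
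$$

The series converges, and (4.3) follows. ∎

### 4.2. Iteration

We first record how a bound on $e_\rho$ controls distances.

**Lemma 4.3.** *If $e_\rho\le E$ a.e. in a convex open set $D$, then*

$$
d\big(u(x),u(y)\big)\le C_n\sqrt E\,(\rho+|x-y|)\qquad\text{for a.e. }x\text{ and }y\text{ in }D.
$$

*Proof.* Suppose that $e_\rho\le E$ at $x$ and $y$, and that $|x-y|\le\rho/2$. Average the inequality $d^2(u(x),u(y))\le2d^2(u(x),u(a))+2d^2(u(y),u(a))$ over $a\in B_{\rho/4}(\frac{x+y}2)$. This gives $d^2(u(x),u(y))\le C\rho^2E$. In general, join $x$ to $y$ by a chain of at most $C(1+|x-y|/\rho)$ such points. ∎

*Proof of Theorem 4.1.* (a) The hypotheses on $u$ and $\mu$ remain true when $\alpha$ and $\beta$ decrease. We may thus assume that $\gamma:=\alpha+\beta$ satisfies $\theta-2s<\gamma<\theta$. Let

$$
\delta:=\frac{2s+\gamma-\theta}3\in\Big(0,\frac{2s}3\Big).
$$

For $k\ge2$, set $a_k:=\frac12+\frac1k$ and

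$$
S_k:=\sup_{t\in[-a_k,0]}\|e_{2^{-k}}(t)\|_{L^\infty(B_{a_k})},\qquad E_k:=S_k+4^{k(1-\theta)}A^2.
$$

These numbers are finite, since $S_k\le4^kA^2$.

To pass from $k-1$ to $k$, for $k\ge3$, we choose

$$
\rho:=2^{-k},\qquad r:=\rho^{1-\delta/s},\qquad\tau:=r^{2s}=\rho^{2s-2\delta},\qquad R:=\frac1{5k^2}.
$$

Then $a_k+5R\le a_{k-1}\le1$ and $(\rho/r)^s=\rho^\delta$.

Let $t\in[-a_{k-1},0]$. For a.e. $a\in B_{a_k+4R}$ and $y\in\mathbb R^n$, we have

$$
d\big(u(t,a),u(t,y)\big)\le M(\rho+|a-y|),\qquad\text{with }M:=CR^{-1}\sqrt{E_{k-1}}. \tag{4.5}
$$

Indeed, for $|a-y|<R$ this follows from Lemma 4.3. For $|a-y|\ge R$ it follows from $\operatorname{osc}u(t)\le A\le\sqrt{E_{k-1}}$.

Take $\eta\in C_c^\infty(B_{a_k+R})$ equal to $1$ in $B_{a_k}$, and $\bar\eta\in C_c^\infty(B_{a_k+3R})$ equal to $1$ in $B_{a_k+2R}$, both as in Proposition 2.4. By (4.5), that proposition applies to each of them with $m=M(\rho+|h|)$.

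The definition of $E_{k-1}$ gives $A\le2M\rho^{1-\theta}$. Hence $A|h|^\gamma\le2\rho^{\gamma-\theta}m$. Since $\gamma<\theta$, the right-hand side of (2.6) is at most

$$
CR^{-3}\rho^{\gamma-\theta}m^2=\varepsilon\tau^{-1}m^2,\qquad\text{with }\varepsilon:=CR^{-3}\rho^\delta.
$$

Choose $k_0\ge2$, depending only on the allowed parameters, such that $2r\le R$, $2\tau\le R$, and $\varepsilon\le1$ for all $k>k_0$. For these $k$, the measure $\mu'$ coincides with $\mu$ on $B_r$, so it satisfies (1.5) at all scales up to $r$. We apply Proposition 4.2 to $\mu'$ on $[t-2\tau,t]$, for each $t\in[-a_k,0]$. This yields $S_k\le S_{k-1}+CR^{-5}\rho^\delta E_{k-1}$, and therefore

$$
E_k\le4^{1-\theta}\big(1+Ck^{10}2^{-\delta k}\big)E_{k-1}\qquad\text{for }k>k_0.
$$

The product of the factors in parentheses converges, so $E_k\le C\,4^{k(1-\theta)}A^2$. By Lemma 4.3, for a.e. $x$ and $y$ in $B_{1/2}$ and all $k\ge k_0$,

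$$
d\big(u(0,x),u(0,y)\big)\le CA\,2^{k(1-\theta)}\big(2^{-k}+|x-y|\big).
$$

Choosing $2^{-k}$ comparable to $|x-y|$ gives the Hölder bound outside a null set. Since $Y$ is complete, $u(0)$ has a representative which satisfies it everywhere in $B_{1/2}$.

(b) Let $S_k:=\sup_{t\in[-a_k,0]}\|e_{2^{-k}}(t)\|_{L^\infty(\mathbb R^n)}$. Take $\rho=2^{-k}$, $r=\sqrt\rho$, and $\eta=\bar\eta\equiv1$. By Lemma 4.3, (4.1) holds with $M=C\sqrt{S_{k-1}}$. By (1.9), inequality (4.2) holds for the full measure $\mu$ with $\varepsilon=0$.

Choose $k_0=k_0(s)\ge2$ such that $2r^{2s}\le k^{-2}$ for $k>k_0$. For these $k$, Proposition 4.2 gives

$$
S_k\le\big(1+C2^{-ks/2}\big)S_{k-1}.
$$

Hence $S_k\le CA^2$ for all $k$, and we conclude as before. The size of the integral in (1.4) has not entered the constants. ∎

## 5. Proofs of Theorems 1.1, 1.2, and 1.3

*Proof of Theorem 1.2.* Combine Proposition 2.2(a) and Theorem 4.1(a). ∎

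*Proof of Theorem 1.1.* Recall that $c_{n,s}$ is comparable to $s(1-s)$, with dimensional constants. Hence (1.4) holds, and so does (1.6) with $\beta=1$, for some $\Lambda=\Lambda(n)$. The measures $\mu_r:=r^{2s-2s_0}\mu|_{B_r}$ satisfy (1.5) with $s_0$ in place of $s$, with constants depending only on $n$ and $s_0$. Apply Theorem 1.2 with the exponent $s_0$, $\alpha=0$, and $\beta=\theta=1$. ∎

*Proof of Theorem 1.3.* For $\ell\in(0,1]$, the change of variables $(t,x)\mapsto(t_0+\ell^{2s}t,\,x_0+\ell x)$ transforms admissible maps for $\mu$ into admissible maps for $\ell^{2s}\mu(\ell\,\cdot)$. The new measure satisfies (1.5) with the same constants. It satisfies (1.4), and also (1.6) if $\mu$ does, with constants depending on $\ell$.

Statement (a) follows from Proposition 2.2(b) and Theorem 4.1(b), by taking $\ell=t_0^{1/(2s)}$.

For (b), let $u$ and $v$ be flows with bounded initial data. Proposition 2.2(c) and Lemmata A.1 and A.2 give

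$$
\big\|d\big(u(t),v(t)\big)\big\|_{L^\infty}^2\le C\min\{t,1\}^{-\frac n{2s}}\int d^2(u_0,v_0). \tag{5.1}
$$

By density and the contraction property, (5.1) holds for all $u_0,v_0\in\mathcal H$. The choice $v_0=u_*$ shows that $u(t_1)$ is bounded for every $t_1>0$.

Restart the flow at time $t_1$, and apply Theorem 4.1 after rescaling. We use part (b) if $\Omega=\mathbb R^n$, and otherwise part (a) with $\alpha=0$ and $\theta=1$. It follows that $u(t)$ is locally Lipschitz in $\Omega$, locally uniformly in $t>0$.

For the time variable we compare $u$ with its time translates, as is done for the local flow in [ZZ2]. Apply (5.1) to the initial data $u(t_1)$ and $u(t_1+\epsilon)$, with $0<\epsilon\le1$. Since the orbit is locally Lipschitz in $\mathcal H$,

$$
\big\|d\big(u(t+\epsilon),u(t)\big)\big\|_{L^\infty}\le C\epsilon\qquad\text{for }t\ge2t_1,
$$

with $C$ independent of $t$ and $\epsilon$. This completes the proof. ∎

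## Appendix A. Two facts on the linear semigroup

The operator $P_t=e^{-tL}$ is the convolution with the symmetric probability measure whose Fourier transform is $\exp\big(-t\int(1-\cos\xi\cdot z)\,\mu(dz)\big)$. The first lemma uses the familiar separation of the small jumps; see, for instance, [SSW].

**Lemma A.1.** *Assume (1.5) at all scales up to $r$, and let $t\ge r^{2s}$.*

*Then, $P_t$ has a kernel $p_t$ with $\|p_t\|_{L^\infty}\le Cr^{-n}$ and $\|\nabla p_t\|_{L^1}\le C/r$, where $C$ depends only on $n$ and the constants in (1.5).*

*Proof.* By scaling, we may take $r=1$. Let

$$
\nu:=(1-2^{-s})\sum_{k\ge0}2^{-ks}\mu_{2^{-k}}.
$$

This is a convex combination, so $\nu\le\mu\le t\mu$. Moreover, $\nu$ is concentrated on $B_1$ and $\int|z|^2d\nu\le n\Lambda$. Its symbol $\psi$ therefore satisfies $|\nabla\psi(\xi)|\le C|\xi|$ and $|D^j\psi|\le C_j$ for $j\ge2$.

If $2^{k-1}<|\xi|\le2^k$, the $k$-th term alone gives

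$$
\psi(\xi)\ge c\,2^{-ks}|\xi|^2\,2^{-k(2-2s)}\ge c|\xi|^s.
$$

Hence $e^{-\psi}$ is the Fourier transform of a Schwartz function $q$ with controlled seminorms. Finally, $p_t$ is the convolution of $q$ with the probability measure associated with $t\mu-\nu$. ∎

**Lemma A.2.** *Let $G$ be bounded in $[t_1,t_2]\times\mathbb R^n$ and continuous in $t$ with values in $L^1_{\rm loc}$. Let $H\ge0$ be measurable and $c\ge0$ be constant. Assume that $(\partial_t+L)G+H\le c$ in the sense of distributions.*

*Then, almost everywhere,*

$$
G(t_2)+\int_{t_1}^{t_2}P_{t_2-t}H(t)\,dt\le P_{t_2-t_1}G(t_1)+c\,(t_2-t_1).
$$

*Proof.* Let $0\le\varphi\in C_c^\infty(\mathbb R^n)$, and set $\phi(t):=P_{t_2-t}\varphi$. Then $\phi\ge0$, $-\partial_t\phi+L\phi=0$, and the derivatives of $\phi$ are bounded in $L^1(\mathbb R^n)$.

Test the inequality with $\zeta(t)\chi(x/j)\phi(t,x)$, where $\zeta\in C_c^\infty((t_1,t_2);[0,1])$. Since $L$ is bounded from $W^{2,1}$ to $L^1$, we can let $j\to\infty$, using Fatou's lemma for the term with $H$. We then let $\zeta$ increase to the indicator function of $(t_1,t_2)$. This gives the stated inequality integrated against $\varphi$. ∎
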